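\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bmm}{{\mathbf m}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bsig}{{\boldsymbol\sigma}}
\newcommand{\Tr}{{\rm Tr}}
\begin{document}
\begin{center}
{\bf Time-Optimal Quantum Control-Not Gate\\ in Two-Spin Ising System with a Bounded Field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf Abstract}
\end{center}

The shortest duration of the quantum Control-Not gate is found for two spins with Ising constant $J$, when the Rabi frequency of the target spin is at most $A$. The control spin may be driven arbitrarily and coupled to auxiliary spins. For $A\ge\sqrt2J$ this duration is proved to be
$$
{2\arccos(-J^2/A^2)\over\sqrt{A^2+J^2}}+{\pi/2-2\arcsin(J/A)\over J},
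$$
which also settles a conjecture of Van Damme, Ansel, Glaser and Sugny. Weaker fields are treated as well. When one field acts on both spins, it is shown that a single rectangular pulse never gives an exact gate, while a slightly modulated optimal pulse does so if the spin frequencies are far enough apart.
\newpage

The speed of the two-qubit Control-Not (CN) gate limits how much computation fits into the coherence time of a spin system. For an Ising interaction $J\sigma_1^z\sigma_2^z/2$ and instantaneous one-spin rotations, the shortest CN gate takes the time $\pi/2J$ \cite{KBG}. Real fields are finite. Howard {\it et al.} \cite{How} studied this case numerically and experimentally, and noted that no analytical speed limit was known for it. Recent bounds based on symmetries \cite{Sym} remain below $\pi/2J$. The exact limits of \cite{NB} constrain the Hamiltonian as a whole rather than the field.

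Berman, Doolen, L\'opez and Tsifrinovich \cite{BDLT} introduced the generalized CN (GCN) gate, which differs from the CN gate by phase factors. For one set of parameters, they found numerically that a resonant $\pi$-pulse produces a GCN gate with an accuracy of about $10^{-3}$. Their pulse lasts about $100$ times $\pi/2J$. The $2\pi k$ method \cite{2pik} removes the error due to the near-resonant transition of the target spin. The error due to the action of the same field on a neighboring spin can be reduced by further synchronization \cite{HB}, and off-resonant errors can also be reduced by perturbative pulse shaping \cite{DRAG}.

The work closest to ours is that of Van Damme, Ansel, Glaser and Sugny \cite{VD} on the selective inversion of one of two uncoupled spins. Their problem is equivalent to making a GCN gate with no field on the control spin. For a bound $A<\sqrt2J$ on the Rabi frequency, they expressed the pulses through elliptic integrals. For $A>\sqrt2J$ they found a sequence of two pulses and a delay, a finite-field form of the usual NMR sequence, and conjectured that it is optimal. This sequence and its duration are due to them.

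In this paper, we prove their conjecture and find the speed limit in a much wider setting, with arbitrary operations on the control spin and on auxiliary spins. We show that these operations give no advantage if $A\ge2J/\sqrt3$, and that below this threshold the limit is $\pi/A$. For strong fields we also find the best fidelity in a range of shorter times. Finally, we construct exact gates in the model of \cite{BDLT}, with all nonresonant terms retained.

We put $\hbar=1$, $J>0$, $\sigma^z|0\rangle=|0\rangle$ and $\sigma^+=|0\rangle\langle1|$. Spin 1 is the control and spin 2 is the target. In the frame where each spin rotates with its own frequency $\omega_n$, the Hamiltonian of \cite{BDLT} is
$$
{\cal H}=-{1\over2}\left[J\sigma_1^z\sigma_2^z+\left(u\,\sigma_2^++\kappa u\,e^{-i\Delta t}\sigma_1^++{\rm h.c.}\right)\right],\qquad |u(t)|\le A.\eqno(1)
$$
Here $\Delta=\omega_1-\omega_2$, and $\kappa=a_1/a_2$ is the ratio of the two Rabi frequencies. A rectangular pulse of frequency $\omega$ has $u=a_2e^{i(\omega-\omega_2)t}$. We allow any modulation $u(t)$. Our lower bounds hold for the wider class
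$$
{\cal H}={\cal H}_1(t)-{1\over2}\left[J\sigma_1^z\sigma_2^z+\delta(t)\sigma_2^z+\bu(t)\cdot\bsig_2\right],\qquad |\bu(t)|\le A,\eqno(2)
$$
where $\bu=({\rm Re}\,u,-{\rm Im}\,u,0)$. The operator ${\cal H}_1$ is any Hamiltonian of the control spin and of finitely many auxiliary spins. All coefficients are bounded measurable functions of time, but no limit is placed on the size of ${\cal H}_1$ or $\delta$. Relations between derivatives are understood to hold almost everywhere.

A GCN gate has the form
$$
G=\sum_{c,k=0}^1e^{i\varphi_{ck}}|c,k\oplus c\rangle\langle c,k|.\eqno(3)
$$
If $U$ is the evolution operator at the final time $T$, and $|a\rangle$ is the initial state of the auxiliary spins, the process fidelity is
$$
F={1\over16}\Big\|\sum_{c,k}\langle c,k|G^\dagger U|c,k\rangle|a\rangle\Big\|^2.\eqno(4)
$$
Without auxiliary spins, $F=|\Tr\,G^\dagger U|^2/16$. By the speed limit we mean the least $T$ for which $\sup F=1$.

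The phases in (3) do not affect the best fidelity in the class (2). Indeed, $G$ is the CN gate times the exponential of a combination of $1$, $\sigma_1^z$, $\sigma_2^z$ and $\sigma_1^z\sigma_2^z$. Since ${\rm CN}\,\sigma_1^z\sigma_2^z=\sigma_2^z\,{\rm CN}$, we have
$$
G=e^{i(\alpha_0+\alpha_1\sigma_1^z+\alpha_2\sigma_2^z)}\;e^{-i\beta\sigma_2^z}\,{\rm CN}\,e^{i\beta\sigma_2^z}
$$
for some real constants. A constant shift of the phase of $u$ removes $\beta$. A change of the frequencies of the rotating frames removes $\alpha_1$ and $\alpha_2$, and preserves the form (2). Thus our results include the ``pure'' CN gate.

For $A>J$ we use the notation
$$
W=\sqrt{A^2+J^2},\quad \tau={\arccos(-J^2/A^2)\over W},\quad \rho=\arcsin{J\over A},\quad
T_*=2\tau+{\pi/2-2\rho\over J}.\eqno(5)
$$

\medskip
We begin by reducing the whole class (2) to the motion of two classical unit vectors,
$$
\dot\bn_c=\bn_c\times\left[\bu+(-1)^cj\,\bz\right],\qquad c=0,1,\qquad |\bu(t)|\le A,\quad |j(t)|\le J.\eqno(6)
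$$
Here $\bz$ is the vertical unit vector, and $\bu$ is horizontal. When $j\equiv J$, these are the Bloch equations of the target for the two states of an undriven control spin. Solutions of (6) on a fixed interval form a compact set under uniform convergence. This follows from the Arzel\`a--Ascoli theorem and weak compactness of the controls, which enter linearly and range over a convex compact set.

Take any two solutions of the Schr\"odinger equation with the same Hamiltonian (2), labeled by $c=0,1$. The Bloch vectors of the target, $\bmm_c=\langle\bsig_2\rangle_c$, obey
$$
\dot\bmm_c=\bmm_c\times(\bu+\delta\,\bz)+J\langle\sigma_1^z\bsig_2\rangle_c\times\bz.\eqno(7)
$$
We follow three scalar products and a matrix made of them,
$$
x=(x_0,x_1,x_2)=(\bmm_0\cdot\bz,\ \bmm_1\cdot\bz,\ \bmm_0\cdot\bmm_1),\quad
\Gamma(x)=\begin{pmatrix}1-x_0^2&x_2-x_0x_1\\ x_2-x_0x_1&1-x_1^2\end{pmatrix}.\eqno(8)
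$$
(Scalar products are used in a similar way to make quantum query problems convex \cite{BSS}.) For two unit vectors, $\Gamma$ is the Gram matrix of their horizontal parts. Call a Lipschitz path $x(t)$ admissible if $\Gamma(x)\ge0$ and, for all real $\lambda=(\lambda_0,\lambda_1)$,
$$
\lambda_0\dot x_0+\lambda_1\dot x_1\le A\sqrt{\lambda^T\Gamma(x)\lambda},\qquad
|\dot x_2|\le2J\sqrt{\det\Gamma(x)}.\eqno(9)
$$
The matrix $\Gamma(x)$ is concave in $x$, because $\lambda^T\Gamma\lambda$ is an affine function minus $(\lambda_0x_0+\lambda_1x_1)^2$. The functions $\sqrt{\lambda^T\Gamma\lambda}$ and $\sqrt{\det\Gamma}$ are concave and nondecreasing on nonnegative $2\times2$ matrices. Hence both right-hand sides in (9) are concave in $x$, and a convex combination of admissible paths is admissible.

The path (8) is admissible. To see this, fix $t$. Project the state $c$ on $\sigma_1^z=\pm1$, trace out everything except the target, and diagonalize the two resulting nonnegative matrices. Their four eigenvalues are the probabilities for a random sign $\epsilon_c$ and a random unit vector $\bn_c$, with the averages
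$$
\overline{\bn_c}=\bmm_c,\qquad \overline{\epsilon_c\bn_c}=\langle\sigma_1^z\bsig_2\rangle_c.
$$
Choose the pairs $(\epsilon_0,\bn_0)$ and $(\epsilon_1,\bn_1)$ independently. Then $x$ is the average of $X=(\bn_0\cdot\bz,\bn_1\cdot\bz,\bn_0\cdot\bn_1)$, and (7) gives
$$
\begin{aligned}
\lambda_0\dot x_0+\lambda_1\dot x_1&=\overline{[(\lambda_0\bn_0+\lambda_1\bn_1)\times\bu]\cdot\bz}\ \le\ A\,\overline{\sqrt{\lambda^T\Gamma(X)\lambda}},\\
|\dot x_2|&=J\left|\overline{(\epsilon_1-\epsilon_0)\,\bz\cdot(\bn_0\times\bn_1)}\right|\ \le\ 2J\,\overline{\sqrt{\det\Gamma(X)}}.
\end{aligned}\eqno(10)
$$
Jensen's inequality now gives $\Gamma(x)\ge0$ and (9).

Next, every admissible path is produced by a solution of (6). Suppose first that $\Gamma(x)>0$ throughout. Choose unit vectors with the scalar products $x$, with $\bn_0$ at azimuth zero and $\bz\cdot(\bn_0\times\bn_1)>0$. They depend smoothly on $x$, and their horizontal parts are linearly independent. So the equations $(\bn_c\times\bu)\cdot\bz=\dot x_c$ define a horizontal vector $\bu$, and the first inequality in (9) says that $|\bu|\le A$. The difference $\dot\bn_c-\bn_c\times\bu$ is orthogonal to $\bn_c$ and to $\bz$. It can therefore be written as $[\delta'+(-1)^cj]\,\bn_c\times\bz$. Then $|\dot x_2|=2|j|\sqrt{\det\Gamma}$, so $|j|\le J$. A common time-dependent rotation about $\bz$ removes $\delta'$.

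For a general admissible path, apply this construction to $(1-\varepsilon)x$. This is a convex combination of $x$ and the admissible path $x\equiv0$, and it has $\Gamma\ge\varepsilon$. Then let $\varepsilon\to0$ and use compactness. We conclude that {\it for any two states evolving under (2), the three quantities $x(t)$ are reproduced exactly by a solution of (6).}

Apply this to the inputs $|0,k\rangle|a\rangle$ and $|1,k\rangle|a\rangle$. For $k=1$ we reverse both classical vectors, so that in either case $\bn_0(0)=\bn_1(0)=\bz$. Let $\theta_0,\theta_1$ be their final polar angles. The target ends in the state required by (3) with the probabilities $\cos^2(\theta_0/2)$ and $\sin^2(\theta_1/2)$. The norm of each term in (4) is at most the square root of the corresponding probability. Therefore,
$$
\sqrt F\le\max{\cos(\theta_0/2)+\sin(\theta_1/2)\over2}\le\max\,\cos{\pi-(\theta_1-\theta_0)\over4},\eqno(11)
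$$
where the maxima are over solutions of (6) that start at $(\bz,\bz)$. Let $T(A)$ be the least time in which (6) leads from $(\bz,\bz)$ to $(\bz,-\bz)$. By (11), the speed limit is at least $T(A)$. Conversely, a solution with these end points and $j\equiv J$ gives an exact GCN gate with ${\cal H}_1=\delta=0$. Indeed, the evolution operator of the target is then diagonal for $c=0$ and off-diagonal for $c=1$.

\medskip
We now consider strong fields, $A\ge\sqrt2J$. The first step is to bound how fast the two vectors can separate. Let $\bn_0(0)=\bn_1(0)=\bz$ and $\zeta=|\bn_0-\bn_1|/2$. We claim that
$$
t\ge\Theta(\zeta(t)),\qquad
\Theta(\zeta)=\int_0^{\zeta/J}{ds\over\sqrt{1-(1-As)_+^2-J^2s^2}},\eqno(12)
$$
where $y_+=\max(y,0)$. Let $\xi$ be the vertical component of $(\bn_0+\bn_1)/2$, and let $\eta$ be the length of its horizontal part. From (6),
$$
\xi^2+\eta^2+\zeta^2=1,\qquad|\dot\xi|\le A\eta,\qquad|\dot\zeta|\le J\eta.\eqno(13)
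$$
These are the constraints of a three-level system with bounded couplings, of the kind studied in \cite{BCC}. We derive (12) from them directly.

By continuity, it suffices to take a time $t_1$ at which $\zeta_1=\zeta(t_1)$ lies in $(0,1)$. Put $s(t)=\int_0^t\eta\,dt'$ and $d=s(t_1)-\zeta_1/J$. By (13), $d\ge0$. Integrate the bound on $\dot\xi$ forward from $0$, and the bound on $\dot\zeta$ backward from $t_1$. This gives
$$
|\xi|\ge p=(1-As)_+,\qquad \zeta\ge q=J(s-d)_+.
$$
Put $f=(1-p^2-q^2)^{-1/2}$. It is finite for $0<s\le s(t_1)$, since $f^{-2}\ge s(2A-W^2s)>0$ for $s\le1/A$, and $f^{-2}\ge1-\zeta_1^2$ otherwise. As $\eta f\le1$, we get
$$
t_1\ge\int_0^{t_1}f\eta\,dt=\int_0^{d+\zeta_1/J}f\,ds\equiv I(d).\eqno(14)
$$
The function $I(d)$ is continuous, and $I(0)=\Theta(\zeta_1)$. It remains to show that $I$ increases. For $s>d$,
$$
{\partial(qf)\over\partial s}=\left[J(1-p^2)-Apq\right]f^3\ge Jqf^3=-{\partial f\over\partial d}.\eqno(15)
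$$
If $p=0$, the inequality is just $q\le1$. If $p>0$, then $J(1-p)=JAs\ge Aq$, so the bracket is at least $Aq\ge Jq$. Let $f_1$ be the value of $f$ at the upper limit in (14), where $q=\zeta_1$. For $d>0$, (15) gives $I'(d)\ge f_1-\zeta_1f_1>0$. This proves (12).

The part $s\le1/A$ of the integral (12) equals $\tau$. Hence $\Theta(\sin r)=\tau+(r-\rho)/J$ for $r\ge\rho$. Since $\rho\le\pi/4$, we have $T_*=2\Theta(\sin(\pi/4))$. For $T\le T_*$ define $r\le\pi/4$ by $\Theta(\sin r)=T/2$.

The second step is to use (12) from both ends of the pulse. Let $\tilde\bn_c$ solve (6) with the same controls as $\bn_c$, but with $\tilde\bn_c(T)=\bz$. At $t=T/2$, the angle between $\bn_0$ and $\bn_1$ is at most $2r$. By time reversal, so is the angle between $\tilde\bn_0$ and $\tilde\bn_1$. The angle between $\bn_c$ and $\tilde\bn_c$ is constant and equals $\theta_c$. The triangle inequality on the sphere and (11) give
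$$
\theta_1-\theta_0\le4r,\qquad F\le\cos^2(\pi/4-r).\eqno(16)
$$
In particular, $\sup F<1$ for every $T<T_*$. For $2\tau\le T\le T_*$ we have $\pi/4-r=J(T_*-T)/2$.

To attain (16), put ${\cal H}_1=\delta=0$ and use the sequence of \cite{VD}. It consists of a pulse $\bu=(A,0,0)$ of duration $\tau$, a delay $T-2\tau$, and a pulse $\bu=(0,A,0)$ of duration $\tau$. Write $P(\phi)=\exp(i\phi\sigma_1^z\sigma_2^z/2)$. From (5), $\cos(W\tau/2)=\cos\rho/\sqrt2$ and $\sin(W\tau/2)=W/(\sqrt2A)$. So the first pulse gives
$$
{\cos\rho+i\sin\rho\,\sigma_1^z\sigma_2^z+i\sigma_2^x\over\sqrt2}=P(\rho)\,e^{i\pi\sigma_2^x/4}\,P(\rho),\eqno(17)
$$
and the whole sequence gives
$$
U=P(\rho)\,e^{i\pi\sigma_2^y/4}\,P\!\left({\pi\over2}-J(T_*-T)\right)e^{i\pi\sigma_2^x/4}\,P(\rho).\eqno(18)
$$
At $T=T_*$ the product of the three middle factors is $(1+i\sigma_2^z)/\sqrt2$ for $c=0$, and $i(\sigma_2^x+\sigma_2^y)/\sqrt2$ for $c=1$. Thus $U$ is the gate (3) with
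$$
\varphi_{00}=-\varphi_{01}=\pi/4+\rho,\qquad\varphi_{10}=3\pi/4,\qquad\varphi_{11}=\pi/4.\eqno(19)
$$
For smaller $T$, (18) gives $\Tr\,G^\dagger U=4\cos[J(T_*-T)/2]$. We conclude that {\it for $A\ge\sqrt2J$ the speed limit in the class (2) is $T(A)=T_*$, and the largest possible fidelity is}
$$
F_{\max}(T)=\cos^2{J(T_*-T)\over2},\qquad2\tau\le T\le T_*.\eqno(20)
$$
For large $A$, $T_*=\pi/2J+(\pi-2)/A+O(J^2/A^3)$.

The case ${\cal H}_1=\delta=0$ is the conjecture of \cite{VD} for selective inversion. The same paper conjectures that the least time for selective excitation, $\theta_0=0$ and $\theta_1=\pi/2$, is $2\tau+(\pi/4-2\rho)/J$ when $\rho\le\pi/8$, and gives a pulse of that duration. This conjecture also follows, since (16) requires $r\ge\pi/8$.

\medskip
Next, consider weak fields, $A\le2J/\sqrt3$. A polar angle in (6) changes at a rate of at most $A$, so $T(A)\ge\pi/A$. Take $j=\sqrt3A/2$ and a $\pi$-pulse of amplitude $A$ resonant with $\bn_1$. In the frame of the pulse, $\bn_0$ precesses with the frequency $\sqrt{A^2+4j^2}=2A$ and makes one full turn, as in the $2\pi k$ method. Hence $T(A)=\pi/A$.

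The reduced coupling $j$ can be produced by a field on the control spin. We use a standard averaging estimate. Suppose that two Hamiltonians differ by $e^{i\Lambda t}N(t)+{\rm h.c.}$ Suppose also that their norms, and the norm and total variation of $N$, are bounded independently of $\Lambda$. Their evolution operators then satisfy
$$
U_a^\dagger U_b-1=-i\int_0^TU_a^\dagger\left(e^{i\Lambda t}N+{\rm h.c.}\right)U_b\,dt=O(1/|\Lambda|),\eqno(21)
$$
by one integration by parts. Choose ${\cal H}_1=\Lambda\,{\mathbf e}\cdot\bsig_1/2$, where ${\mathbf e}$ is a unit vector with $e_z=j/J$. In the frame rotating with ${\cal H}_1$, the operator $J\sigma_1^z$ becomes $j\,{\mathbf e}\cdot\bsig_1$ plus oscillating terms of this kind. Short pulses on the control spin at the two ends of the gate turn $\bz$ into ${\mathbf e}$ and back. As $\Lambda$ grows and these pulses shorten, $F\to1$. Thus, {\it for $A\le2J/\sqrt3$ the speed limit in the class (2) is $\pi/A$.}

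Here the field on the control spin is needed in general. With $j\equiv J$, an inversion in the time $\pi/A$ requires the resonant rectangular pulse. This pulse returns $\bn_0$ to $\bz$ only at the amplitudes $A=2J/\sqrt{4k^2-1}$, $k=1,2,\dots$

\medskip
There remain the intermediate fields, $2J/\sqrt3<A<\sqrt2J$. We show that (6) has a time-optimal solution with $j\equiv J$. The pulse of amplitude $2J/\sqrt3$ is allowed, so $T=T(A)\le\pi\sqrt3/2J$. It follows that
$$
AT<2\pi,\qquad T<2\pi/W<4\tau.\eqno(22)
$$
We use Pontryagin's maximum principle \cite{PMP} in the variables of \cite{VD}, now with the additional control $j$. For every time-optimal solution it provides vectors $\bL_c\perp\bn_c$, not both zero, which obey the same equations (6) as $\bn_c$. With $\bS=\bL_0+\bL_1$ and $\bD=\bL_0-\bL_1$, the controls maximize $\bu\cdot\bS+jD_z$, and the maximum is a constant $h$. We have
$$
\dot\bS=\bS\times\bu+j\,\bD\times\bz,\qquad\dot\bD=\bD\times\bu+j\,\bS\times\bz.\eqno(23)
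$$
The quantities $E=|\bS|^2+|\bD|^2$ and $K=\bS\cdot\bD$ are conserved. Both $\bL_c$ are horizontal at $t=0$ and $t=T$. The maximum condition gives $(\bS\times\bu)_z=0$, so $\bS$ stays horizontal and $\bS\times\bu=0$.

If $h=0$, then $\bS=0$ and $D_z=0$, and (23) forces $j=0$. The vectors $\bn_c$ would then never separate. So we can normalize $h=A$. With $S=|\bS|$,
$$
S+{J\over A}|D_z|=1,\qquad\bu=A\,{\bS\over S}\ \ (S\ne0),\qquad j=J\,{\rm sign}\,D_z\ \ (D_z\ne0).\eqno(24)
$$
The argument has four steps.

(a) Neither $\bL_c$ vanishes. Suppose that one does. The other equals $\bS$, and in the frame rotating with $\bS$ the field $\bu$ is constant. The vector $\bn_c$ with $\bL_c\ne0$ turns about $\bu$ through the angle $AT$. By (22) it must be $\bn_1$, and $T=\pi/A$.

In the same frame, $\bn_0$ undergoes a rotation $R(t)$ generated by the field $\bu+2j\bz$. The curve $\gamma(t)=R^{-1}(t)\bz$ has speed $A$. Its unit tangent turns at the rate $\sqrt{A^2+4j^2}\le\Omega$, where $\Omega=\sqrt{A^2+4J^2}<2A$. As in the classical chord inequality of Schwarz and Schur, project $\gamma(T)-\gamma(0)$ on the tangent at $T/2$. Since $\Omega T/2<\pi$, the projection is at least
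$$
A\int_0^T\cos[\Omega(t-T/2)]\,dt={2A\over\Omega}\sin{\Omega T\over2}>0.
$$
This contradicts $R(T)\bz=\bz$.

(b) The value of $|j|$ is always $J$ or $0$. Call a maximal interval with $D_z\ne0$ an arc. There is at least one arc, as we shall see, and $S=1$ at both ends of every arc.

First suppose that $K=0$ and $E=A^2/J^2$. By (23), $\bS\times\dot\bS=-jK\bz$, so $\bS$ moves radially. On an arc,
$$
\dot S^2=J^2(E-S^2-D_z^2)=S(2A^2-W^2S).
$$
The right-hand side is positive for $0<S\le1$. Thus $S$ falls to zero and returns to one, which takes at least $2\tau$. By (22) there is at most one arc.

In all other cases the arcs are congruent. At the start of an arc, $\bS$ and $\bD$ are horizontal, with $S=1$, $\bS\cdot\bD=K$ and $|\bD|^2=E-1$. This fixes them up to a rotation about $\bz$ and the sign of $\dot D_z=A\,\bz\cdot(\bD\times\bS)$. If this derivative is nonzero, it has the sign of $j$ on the arc. A rotation by $\pi$ about the initial $\bS$ reverses both $\dot D_z$ and $j$, and preserves (23) and (24). The initial data and the sign of $j$ determine the arc uniquely while $S\ne0$. If $S$ vanishes, then $K=0$ and $|\dot\bS|^2=J^2E-A^2\ne0$ there. So $\bS$ crosses the origin along a fixed line, and the continuation is again unique.

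In either case there are finitely many arcs. The rest of $[0,T]$ consists of finitely many points and ``idle'' intervals, on which $D_z\equiv0$. On an idle interval $S=1$, and $\dot D_z=0$ gives $\bD=K\bS$. Then (23) gives $j(1-K^2)=0$. By (a), $K\ne\pm1$, so $j=0$. This proves (b). It also shows that an arc exists, since $j$ cannot vanish throughout.

(c) There are no idle intervals. Suppose that there is one. Then $E=1+K^2$, so $\bD=K\bS$ at the ends of all arcs and idle intervals. Each of these pieces therefore rotates $\bn_0$ and $\bn_1$ about its initial $\bS$ through fixed angles, and then applies a common rotation about $\bz$. After adjusting their phases, we can perform the pieces in any order with the same final state.

Let $x^{(1)}$ be the path of scalar products obtained with an idle interval first, and $x^{(2)}$ the path obtained with an arc first. Write $\Gamma_1,\Gamma_2$ for their matrices (8). For small $t>0$ we have
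$$
\dot x^{(1)}_2=0,\qquad\Gamma_1\ne0,\qquad|\dot x^{(2)}_2|=2J\sqrt{\det\Gamma_2}.
$$
The determinant of $\Gamma_2$ cannot vanish on a whole initial interval. Otherwise $\bn_0=\bn_1$ there, and with $j\ne0$ this would keep both vectors at the pole, although $|\bu|=A$.

The mean path $x=(x^{(1)}+x^{(2)})/2$ is admissible and has the same end points and duration. It is therefore produced by another time-optimal solution of (6). At small times with $\det\Gamma_2>0$,
$$
0<|\dot x_2|=J\sqrt{\det\Gamma_2}<J\sqrt{\det(\Gamma_1+\Gamma_2)}\le2J\sqrt{\det\Gamma(x)}.
$$
This solution has $0<|j|<J$ on an open set of times, contrary to (b).

(d) Changes of the sign of $j$ can be removed. If there is only one arc, $j$ is already constant. Otherwise $[0,T]$ consists of $l$ congruent arcs. Each arc rotates $\bn_0$ about the initial $\bL_0$, which is horizontal, through the same angle $\chi\in(-\pi,\pi]$, and then about $\bz$. These angles add, so $l\chi$ is a multiple of $2\pi$. After the first arc the polar angle of $\bn_0$ is $|\chi|$, so $l|\chi|\le AT<2\pi$. Hence $\chi=0$, and $\bn_0=\bz$ at the end of every arc.

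A reflection in a vertical plane maps solutions of (6) to solutions and reverses $j$. Whenever $j$ changes sign, reflect the remaining motion in a vertical plane containing $\bn_1$. Both vectors stay continuous, and the final state is unchanged. A reflection of the whole motion, if necessary, makes $j\equiv J$.

Together with the results for strong and weak fields, this shows that {\it for every $A\ge2J/\sqrt3$ the speed limit in the class (2) is attained by an exact gate with no field on the control spin and no auxiliary spins.} It equals the least time of the selective inversion studied in \cite{VD}.

\medskip
We now return to the model (1), where the field unavoidably acts on both spins. Consider first a single rectangular pulse. In the frame rotating with the field, the Hamiltonian is a constant operator ${\cal H}_r$, and it commutes with $U$. The change of frame is diagonal, so it preserves the family (3).

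Write operators as $2\times2$ block matrices in the state of the control spin. Then $G={\rm diag}(G_0,G_1)$, with $G_0$ diagonal and $G_1$ off-diagonal, so $\|G_1-G_0\|\ge\sqrt2$ in the operator norm. The off-diagonal block of ${\cal H}_r$ is $-a_1/2$ times the identity. Hence the corresponding block of $[{\cal H}_r,G]$ is $-a_1(G_1-G_0)/2$. On the other hand, $\|[{\cal H}_r,G]\|\le2\|{\cal H}_r\|\,\|U-G\|$. Therefore,
$$
\|U-G\|\ge{a_1\over\sqrt2\,\left(|\omega_1-\omega|+|\omega_2-\omega|+J+a_1+a_2\right)}.\eqno(25)
$$
Thus, {\it for $a_1\ne0$ no single rectangular pulse gives an exact GCN gate}, whatever its frequency and duration. For the parameters of \cite{BDLT} ($\omega_1=500$, $\omega_2=100$, $J=5$, $\omega=95$, $a_1=0.5$, $a_2=0.1$), the right-hand side of (25) is $8.5\times10^{-4}$. An error of the order reported there is unavoidable for such a pulse.

A small modulation removes this error completely. Let $u_0(t)$ be any pulse of bounded variation that gives an exact GCN gate $G$ in the time $T$ when $\kappa=0$. Denote its evolution operator by $U_0(t)={\rm diag}(V_0,V_1)$. For a Hermitian $4\times4$ matrix $M$ with zero diagonal, put
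$$
w_n(t)=\Tr\left[U_0(t)MU_0^\dagger(t)\,\sigma_n^-\right],\qquad Q(M)=\int_0^T\left(|w_1|^2+|w_2|^2\right)dt.\eqno(26)
$$

The quadratic form $Q$ is positive definite. Indeed, let $w_1\equiv w_2\equiv0$. We have $w_1=\Tr(M_{01}Y)$, where $Y=V_1^\dagger V_0$ and $\dot Y=iJV_1^\dagger\sigma^zV_0$. The matrices $Y(0)=1$ and $\dot Y(0)=iJ\sigma^z$ span the diagonal $2\times2$ matrices. The matrix $Y(T)$ is an off-diagonal unitary, and together with $\dot Y(T)=iJY(T)\sigma^z$ it spans the off-diagonal ones. So the block $M_{01}$ vanishes.

For the diagonal blocks write $V_cM_{cc}V_c^\dagger=\bL_c\cdot\bsig$. The sum $\bS$ and the difference $\bD$ of these vectors obey (23) with $j=J$, and are horizontal at $t=0$. The condition $w_2\equiv0$ says that $\bS$ is vertical. Then $\dot S_z=0$, so $\bS\equiv0$, and (23) gives $\bD\times\bz\equiv0$. Hence $\bD(0)=0$ and $M=0$.

Now fix $\kappa\ne0$ and apply in (1) the field
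$$
u(t)=u_0(t)+w_2(t)+\kappa^{-1}e^{i\Delta t}w_1(t).\eqno(27)
$$
Apart from terms proportional to $e^{\pm i\Delta t}$, the target sees the field $u_0+w_2$, and the control sees the field $w_1$. Let $\|M\|$ be the Hilbert--Schmidt norm. By (21) and the Dyson series, uniformly for $\|M\|\le1$,
$$
G^\dagger U=1+{i\over2}\int_0^TU_0^\dagger\sum_{n=1}^2\left(w_n\sigma_n^++{\rm h.c.}\right)U_0\,dt+O\!\left(\|M\|^2+|\Delta|^{-1}\right).\eqno(28)
$$
Let $\Phi(M)$ be the matrix $(G^\dagger U-U^\dagger G)/2i$ with its diagonal set to zero. It depends continuously on $M$, and (28) gives
$$
\Tr[M\Phi(M)]=Q(M)+O\!\left(\|M\|^3+\|M\|/|\Delta|\right).\eqno(29)
$$
Choose a large constant $C_0$. For all large $|\Delta|$, (29) is positive on the sphere $\|M\|=C_0/|\Delta|$. By Brouwer's theorem, a continuous vector field that points outward on the boundary of a ball has a zero inside it. So $\Phi(M)=0$ for some $M$ in this ball.

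For this $M$, the Hermitian matrix $B=(G^\dagger U-U^\dagger G)/2i$ is diagonal. The unitary matrix $G^\dagger U$ is close to the identity, so it equals $\sqrt{1-B^2}+iB$ and is diagonal too. Therefore $U$ has the form (3). We conclude that {\it for all large $|\Delta|$ there is a field with $|u-u_0|\le C/|\Delta|$ that gives an exact GCN gate in the model (1), in the same time $T$.} This applies, in particular, to the resonant $\pi$-pulse of \cite{BDLT} at any of the amplitudes $2J/\sqrt{4k^2-1}$.

Finally, let $A>\sqrt2J$, and take for $u_0$ the optimal sequence (18) with an amplitude $A'$ close to $A$. The form $Q$ depends continuously on $A'$, so the constants above can be chosen uniformly. With $A'=A-C/|\Delta|$, the corrected field obeys $|u|\le A$. Since (1) belongs to the class (2), {\it the least duration of an exact GCN gate in the model (1) satisfies}
$$
T_*\le T_{\min}\le T_*+C'/|\Delta|.\eqno(30)
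$$
The lower bound holds for all $\kappa$ and $\Delta$. The upper bound holds for large $|\Delta|$, with $C'$ depending only on $A$, $J$ and $\kappa$.

Thus, the speed limit of the CN gate in the class (2) is $\pi/A$ for $A\le2J/\sqrt3$. For all larger $A$ it is the least time of selective inversion, which equals $T_*$ for $A\ge\sqrt2J$. We have no closed formula between these two thresholds. We also have not determined the best fidelity outside the range (20), or the numerical value of the constant in (30).

\end{document}
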